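\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\f{\varphi}
\def\S{\mathbb S}
\def\rmH{{\rm H}}
\def\G{\mathcal G}
\def\ns{\nabla_{\!\sigma}}
\def\isd{\int\limits_{\S^{d-1}}}
\def\tS{\widetilde{S_{b,\gamma}}}
\def\tJ{\widetilde{{\cal J}_{b,\gamma}}}

\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Hardy type inequalities with mixed cylindrical-spherical weights:\\
an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract:} We give a short proof of the four main theorems of Musina and Nazarov
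on Hardy inequalities with weights $|y|^a|z|^{-b}$, for all admissible parameters.
H\"older's inequality along rays reduces the problem to the sphere and shows, at the same time,
that there are no extremals. The rest follows from one integration by parts and from
convexity in the parameters. No compactness argument and no Euler--Lagrange equation is needed.
We also prove their conjecture that the threshold exponent $b_*$ is always positive.}

\section{Introduction and main results}

Let $1\le k<d$ be integers, and write the points of $\R^d$ as $z=(y,x)$, with $y\in\R^k$ and $x\in\R^{d-k}$.
For $p>1$ and real $a,b,\gamma$ we study the Hardy constant
$$
S_{b,\gamma}=\inf_{u\in\mathcal D^{1,p}\setminus\{0\}}{\cal J}_{b,\gamma}(u),\qquad
{\cal J}_{b,\gamma}(u)=\frac{\displaystyle\int_{\R^d}|y|^{a}|z|^{-b}|\nabla u|^p\,dz}
{\displaystyle\int_{\R^d}|y|^{a-p-b+\gamma}|z|^{-\gamma}|u|^p\,dz}.
$$
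Here $\mathcal D^{1,p}=\mathcal D^{1,p}(\R^d;|y|^a|z|^{-b}dz)$ is the completion of ${\cal C}^\infty_c(\R^d)$
in the norm given by the $p$-th root of the numerator. Both weights are locally integrable exactly when
\begin{equation}
\label{eq:ass}
k+a>0,\qquad d+a-p>b,\qquad k+a-p>b-\gamma.
\end{equation}
Two numbers occur throughout:
$$
\rmH_b=\frac{d+a-p-b}{p},\qquad \Lambda_0=\frac{k+a-p}{p}.
$$

For $k=d-1$, the parameters for which $S_{b,\gamma}>0$ were found by Li and Yan \cite{LY}.
For $k=d-1$ and $\gamma=b$, Huang and Ye \cite{HY} computed the constant when $p=2$ or $b\le0$.
Cora, Musina and Nazarov treated the case $\gamma=p+b$, also in cones \cite{CMN}, and later
the Hardy--Sobolev version of the problem \cite{CMN2}. The whole range (\ref{eq:ass}) was studied by
Musina and Nazarov \cite{MN}, who compared $S_{b,\gamma}$ with
$$
\tS=\inf_{\f\in W^{1,p}\setminus\{0\}}\tJ(\f),\qquad
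\tJ(\f)=\frac{\displaystyle\int_{\S^{d-1}}|\Pi\sigma|^{a}\big[|\ns\f|^2+\rmH_b^2\f^2\big]^{\frac p2}\,d\sigma}
{\displaystyle\int_{\S^{d-1}}|\Pi\sigma|^{a-p-b+\gamma}|\f|^p\,d\sigma}.
$$
In this formula $\Pi(y,x)=(y,0)$, and $W^{1,p}=W^{1,p}(\S^{d-1};|\Pi\sigma|^ad\sigma)$ is the completion of
${\cal C}^\infty(\S^{d-1})$ in the weighted Sobolev norm.

The purpose of this note is to give a simpler proof of their main results \cite[Theorems 1.1--1.4]{MN},
which we now state. The first one decides when the Hardy inequality holds.

\begin{Theorem}
\label{T:1}
Under the conditions (\ref{eq:ass}), the constant $S_{b,\gamma}$ is positive for $\gamma\ge b$ and vanishes for $\gamma<b$.
\end{Theorem}

The next two describe how the constant depends on the parameters, first for $\gamma>b$ and then in
the {\it bottom case} $\gamma=b$. In the latter, (\ref{eq:ass}) means that $k+a>p$ and $b<p\rmH_0$.

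\begin{Theorem}
\label{T:2}
If (\ref{eq:ass}) holds and $\gamma>b$, then $S_{b,\gamma}=\tS$. The map $\gamma\mapsto S_{b,\gamma}$ is
continuous and strictly increasing on the set of all $\gamma\ge b$ allowed by (\ref{eq:ass}).
\end{Theorem}

\begin{Theorem}
\label{T:3}
Let $k+a>p$. For every $b<p\rmH_0$ one has $S_{b,b}=\widetilde{S_{b,b}}$. Furthermore,
\begin{itemize}
\item[$i)$] $b\mapsto S_{b,b}$ is non-increasing and locally Lipschitz on $(-\infty,p\rmH_0)$;
\item[$ii)$] for some $b_*\in[0,p\rmH_0)$ we have $S_{b,b}=\Lambda_0^p$ on $(-\infty,b_*]$ and
$S_{b,b}<\Lambda_0^p$ on $(b_*,p\rmH_0)$;
\item[$iii)$] $b\mapsto S_{b,b}$ is strictly decreasing on $(b_*,p\rmH_0)$.
\end{itemize}
\end{Theorem}

The last one rules out extremals.

\begin{Theorem}
\label{T:4}
If (\ref{eq:ass}) holds and $\gamma\ge b$, then no function in $\mathcal D^{1,p}$ achieves $S_{b,\gamma}$.
\end{Theorem}

In \cite{MN}, Theorems \ref{T:2}--\ref{T:4} are obtained by first solving the problem on the sphere. This takes weighted compact embeddings
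and, in the bottom case, concentration-compactness. The return to $\R^d$ goes through an
Allegretto--Piepenbrink theorem, which rests on Harnack inequalities and regularity theory for degenerate quasilinear equations.
Theorem \ref{T:4} is then proved in three separate cases.

The proof below never looks for a minimizer. It has two steps.
\begin{enumerate}
\item We replace $u$ by its weighted $L^p$ norm along each ray from the origin, which is a function on the sphere.
The denominator of the quotient is unchanged and, by H\"older's inequality, the numerator strictly decreases.
This gives $S_{b,\gamma}=\tS$ and non-attainment in all cases at once.
\item On the sphere, $1/\tS$ is convex in $\gamma$, and $\widetilde{S_{b,b}}$ is concave in $\rmH_b^{\max\{p,2\}}$.
Continuity and strict monotonicity then reduce to a few bounds, which come from one
integration by parts and from explicit test functions.
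\end{enumerate}

The ingredients have well known sources. The first step is a variant of the Hoffmann-Ostenhof inequality \cite{HO} and of
the convexity inequality for gradients \cite[Theorem 7.8]{LL}. For general $p$, and for the link with the Picone type argument
used in \cite{CMN,MN}, see \cite{BF}. The Emden--Fowler variables are a standard tool for Hardy inequalities in cones, see for example \cite{FM}.
Concavity in a parameter appears in the threshold problem of Brezis and Marcus \cite{BM}.
Lemma \ref{L:parts} is an instance of the classical vector field method, cf.\ \cite{HY}, and for constant
functions it is \cite[Lemma 2.4]{MN}. Our test functions are smoothed versions of the powers of $|\Pi\sigma|$ used in \cite{MN}.
No result from these papers is used in the proofs.

\medskip

Section \ref{S:prelim} contains two lemmas, and Section \ref{S:proofs} the proofs of the four theorems.
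Section \ref{S:b} is a by-product: we show that $b_*>0$ in all cases, as conjectured in \cite[Remark 5.2]{MN}.
The auxiliary results of \cite{MN} on the existence of minimizers for $\tS$ are not needed, and we do not reprove them.

\bigskip
{\small
\noindent{\bf Notation.}
We abbreviate
$$
t=t(\sigma)=|\Pi\sigma|\in[0,1],\qquad \rmH=\rmH_b,\qquad m=a-p-b+\gamma,
$$
so that (\ref{eq:ass}) reads $k+a>0$, $\rmH>0$, $k+m>0$. Recall that $t^\tau\in L^1(\S^{d-1})$ if and only if $k+\tau>0$.
For a function $\f$ on the sphere we set
$$
\G\f=(\rmH\f,\ns\f),\qquad E(\f)=\isd t^a|\G\f|^p\,d\sigma,\qquad D_m(\f)=\isd t^m|\f|^p\,d\sigma .
$$
Thus $\tJ=E/D_m$. By Fatou's lemma, an inequality $cD_m\le E$ with $c>0$ extends from smooth functions to $W^{1,p}$, so
$\tS$ may be computed on ${\cal C}^\infty(\S^{d-1})$. Lipschitz functions belong to $W^{1,p}$, by mollification and dominated convergence.
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, also for vector valued functions, and $p'=p/(p-1)$.
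}

\section{Preliminaries}
\label{S:prelim}

The first lemma concerns functions of one variable. For $v\in W^{1,p}(\R)\setminus\{0\}$ and $w\in L^p(\R;\R^d)$ define
$$
G=(\rmH v-v',w),\qquad M=\|v\|_p^{1-p}\int\limits_\R|v|^{p-2}v\,G\,ds,\qquad R(v,w)=\|G\|_p^p-|M|^p,
$$
and put $R(0,w)=0$. Since $\int_\R|v|^{p-2}vv'\,ds=0$, the first component of the vector $M$ is $\rmH\|v\|_p$.

\begin{Lemma}
\label{L:ray}
If $v\ne0$, then $\rmH\|v\|_p\le|M|<\|G\|_p$, so that $R(v,w)>0$. The functional $R$ is lower semicontinuous on
$W^{1,p}(\R)\times L^p(\R;\R^d)$.
\end{Lemma}

\proof
We have just seen that $|M|\ge\rmH\|v\|_p>0$. With $e=M/|M|$, H\"older's inequality gives
$$
|M|=\|v\|_p^{1-p}\int\limits_\R|v|^{p-2}v\,(G\cdot e)\,ds\le\|G\cdot e\|_p\le\|G\|_p .
$$
If both inequalities were equalities, then $G\cdot e=cv$ for a constant $c$, and $G=(G\cdot e)e$. The first component of $G=cve$
would show that $v'$ is a constant multiple of $v$. This is impossible for a nonzero $v\in L^p(\R)$.

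Finally, $R$ is continuous on the open set $\{v\neq0\}$, and elsewhere it takes its minimum value $0$.
\QED

The second lemma is an integration by parts on the sphere. Since $t^2$ is the restriction of the quadratic form $|y|^2$, we have
$$
|\ns t|^2=1-t^2\quad\text{where }t>0,\qquad \tfrac12\Delta_\sigma t^2=k-dt^2 .
$$

\begin{Lemma}
\label{L:parts}
Let $k+m>0$ and $\f\in{\cal C}^\infty(\S^{d-1})$. Then
\begin{equation}
\label{eq:parts}
(k+m)D_m(\f)-(d+m)D_{m+2}(\f)=-p\isd t^{m+1}|\f|^{p-2}\f\,\ns t\cdot\ns\f\,d\sigma .
\end{equation}
Consequently, for every $\kappa>0$ and with $\rho=(1-t^2+\kappa^2t^2)^{1/2}$,
\begin{equation}
\label{eq:kappa}
\frac{k+m}{p}\,D_m(\f)+\Big(\kappa\rmH-\frac{d+m}{p}\Big)D_{m+2}(\f)\le\isd t^{m+1}\rho\,|\f|^{p-1}|\G\f|\,d\sigma .
\end{equation}
\end{Lemma}

\proof
For $0<\eps<1$, the smooth vector field $\frac12(t^2+\eps)^{m/2}\ns t^2$ has divergence
$$
(t^2+\eps)^{\frac m2}\Big[k-dt^2+m\,\frac{t^2}{t^2+\eps}\,(1-t^2)\Big].
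$$
Multiply by $|\f|^p$, integrate by parts and let $\eps\to0$. All integrands are dominated by a multiple of $1+t^m$, and (\ref{eq:parts}) follows.
Now divide (\ref{eq:parts}) by $p$ and add $\kappa\rmH D_{m+2}(\f)$ to both sides. The integrand on the right becomes
$t^{m+1}|\f|^{p-2}\f\,(\kappa t,-\ns t)\cdot\G\f$, and $|(\kappa t,-\ns t)|=\rho$.
\QED

\section{Proofs of the main results}
\label{S:proofs}

\subsection{Reduction to the sphere}

\begin{Proposition}
\label{P:key}
Under the conditions (\ref{eq:ass}) one has $S_{b,\gamma}=\tS$. If this number is positive, then it is not achieved in $\mathcal D^{1,p}$.
\end{Proposition}

\proof
To $u\in{\cal C}^\infty_c(\R^d)$ we associate the functions
$$
v(s,\sigma)=e^{\rmH s}u(e^s\sigma),\qquad G=(\rmH v-\partial_sv,\ns v)
$$
on $\R\times\S^{d-1}$. Since $|G|=e^{(\rmH+1)s}|\nabla u(e^s\sigma)|$ and $d+a-b=p(\rmH+1)$, the numerator and the denominator of ${\cal J}_{b,\gamma}(u)$ are
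$$
\mathcal N(u)=\isd t^a\,\|G(\cdot,\sigma)\|_p^p\,d\sigma,\qquad
\mathcal Q(u)=\isd t^m\,\|v(\cdot,\sigma)\|_p^p\,d\sigma .
$$

\noindent{\it Upper bound.} Take $v=\eta(\eps s)\f(\sigma)$, with nonzero $\eta\in{\cal C}^\infty_c(\R)$ and $\f\in{\cal C}^\infty(\S^{d-1})$.
The corresponding $u$ belongs to ${\cal C}^\infty_c(\R^d\setminus\{0\})$. After rescaling $s$ we find, as $\eps\to0$,
$$
{\cal J}_{b,\gamma}(u)=\frac1{\|\eta\|_p^p\,D_m(\f)}\isd\int\limits_\R t^a\big[(\rmH\eta-\eps\eta')^2\f^2+\eta^2|\ns\f|^2\big]^{\frac p2}ds\,d\sigma
\longrightarrow\tJ(\f).
$$
Hence $S_{b,\gamma}\le\tS$. If $\tS=0$ we are done, so let $\tS>0$.

\medskip
\noindent{\it Lower bound.} Given $u\in{\cal C}^\infty_c(\R^d)$, put
$$
\f(\sigma)=\|v(\cdot,\sigma)\|_p,\qquad R_u(\sigma)=R\big(v(\cdot,\sigma),\ns v(\cdot,\sigma)\big).
$$
The function $v$ vanishes for large $s$, and $v$ and its first derivatives are $O(e^{\rmH s})$ as $s\to-\infty$.
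So $v(\cdot,\sigma)\in W^{1,p}(\R)$, and $\f$ is Lipschitz by Minkowski's inequality. Where $\f>0$, differentiation under the integral sign gives
$$
\ns\f=\f^{1-p}\int\limits_\R|v|^{p-2}v\,\ns v\,ds .
$$
In other words, the vector $M$ of Lemma \ref{L:ray} is exactly $\G\f(\sigma)$. On $\{\f=0\}$ we have $R_u=0$ and $\G\f=0$ a.e. Therefore
$|\G\f|^p+R_u\le\|G(\cdot,\sigma)\|_p^p$ a.e.\ on the sphere. Since $E(\f)\ge\tS D_m(\f)=\tS\mathcal Q(u)$, integration against $t^a$ yields
\begin{equation}
\label{eq:rem}
\tS\,\mathcal Q(u)+\isd t^aR_u\,d\sigma\le\mathcal N(u).
\end{equation}

\noindent{\it Passage to $\mathcal D^{1,p}$.} Let $u_h\in{\cal C}^\infty_c(\R^d)$ converge to $u\in\mathcal D^{1,p}$.
By the bound $\rmH\|v\|_p\le\|G\|_p$ of Lemma \ref{L:ray}, applied to differences, the sequences $v_h$, $\partial_sv_h$, $\ns v_h$ converge in
$L^p(\R\times\S^{d-1};t^ads\,d\sigma)$. Their limits are a function $v$ and its weak derivatives on $\{t>0\}$; this is how $u$ is identified with a function.
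Along a subsequence, for a.e.\ $\sigma$,
$$
\big(v_h(\cdot,\sigma),\ns v_h(\cdot,\sigma)\big)\to\big(v(\cdot,\sigma),\ns v(\cdot,\sigma)\big)\quad\text{in }W^{1,p}(\R)\times L^p(\R;\R^d).
$$
By Fatou's lemma and the lower semicontinuity of $R$, inequality (\ref{eq:rem}) holds for $u$.
If $u\neq0$, then $v(\cdot,\sigma)\ne0$ for $\sigma$ in a set of positive measure, and $R_u>0$ on this set by Lemma \ref{L:ray}.
Thus ${\cal J}_{b,\gamma}(u)>\tS$ for every nonzero $u\in\mathcal D^{1,p}$, which proves both claims.
\QED

From now on we only deal with smooth functions on the sphere.

\subsection{Proof of Theorem \ref{T:1}}

Let $\gamma\ge b$, that is, $m+p\ge a$. In (\ref{eq:kappa}) choose $\kappa=(d+m)/(p\rmH)$, so that the second term disappears.
Since $\rho\le\max\{1,\kappa\}$ and $t^{m+p}\le t^a$, H\"older's inequality gives
$$
\frac{k+m}{p}\,D_m(\f)\le\max\{1,\kappa\}\,D_m(\f)^{\frac1{p'}}E(\f)^{\frac1p}.
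$$
Hence
\begin{equation}
\label{eq:lower}
S_{b,\gamma}^{1/p}\ge\frac{k+m}{p}\,\min\Big\{1,\frac{p\rmH}{d+m}\Big\}>0 .
\end{equation}

Now let $\gamma\le b$. Put $\lambda=(k+m)/p$ and $\f_\eps=(t^2+\eps)^{-\lambda/2}$. From $|\ns\f_\eps|\le\lambda t^{-1}\f_\eps$ we get
$$
\tJ(\f_\eps)\le\isd t^{b-\gamma}(\lambda^2+\rmH^2t^2)^{\frac p2}\,d\nu_\eps,\qquad
d\nu_\eps=\frac{t^m\f_\eps^p\,d\sigma}{D_m(\f_\eps)} .
$$
As $\eps\searrow0$, the function $t^m\f_\eps^p$ increases to $t^{-k}$, which is bounded away from $\{t=0\}$ but not integrable.
So the probability measures $\nu_\eps$ concentrate on $\{t=0\}$, and the integral tends to the value of the integrand at $t=0$. We conclude that
\begin{equation}
\label{eq:upper}
S_{b,\gamma}=0\quad\text{if }\gamma<b,\qquad S_{b,b}\le\Lambda_0^p .
\end{equation}
\QED

\subsection{Proof of Theorem \ref{T:2}}

The equality of the two constants is in Proposition \ref{P:key}. Fix $a$ and $b$, and take $m$ as the variable instead of $\gamma$.
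It runs over the interval $I=\{m\ge a-p,\ m>-k\}$. By Theorem \ref{T:1},
$$
f(m):=\frac1{S_{b,\gamma}}=\sup\big\{D_m(\f)\ :\ \f\in{\cal C}^\infty(\S^{d-1}),\ E(\f)=1\big\}
$$
is finite and positive on $I$. Each $D_m(\f)$ is convex, non-increasing and continuous in $m$, because $0\le t\le1$.
Hence $f$ is convex, non-increasing and lower semicontinuous. Convexity gives continuity in the interior of $I$, and the other two properties give it at the left endpoint,
when this belongs to $I$.

If $f$ is not strictly decreasing then, by convexity, it equals a constant $c>0$ for all large $m$.
When $E(\f)=1$ we have $\int t^a|\f|^{p-1}|\ns\f|\,d\sigma\le\rmH^{1-p}$. So (\ref{eq:parts}) implies, for large $m$,
$$
(d+m)f(m+2)\le(k+m)f(m)+p\,\rmH^{1-p}\max_{0\le t\le1}t^{m+1-a}\sqrt{1-t^2}.
$$
The maximum tends to $0$ as $m\to\infty$. We obtain $(d-k)c\le0$, a contradiction.
\QED

\subsection{Proof of Theorem \ref{T:3}}

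Again $S_{b,b}=\widetilde{S_{b,b}}$ by Proposition \ref{P:key}. Now $m=a-p$ is fixed, and $b$ enters the quotient only through $\rmH_b$.
Let $q=\max\{p,2\}$. The map $b\mapsto\mu=\rmH_b^q$ is a decreasing diffeomorphism of $(-\infty,p\rmH_0)$ onto $(0,\infty)$, and we write $S_{b,b}=F(\mu)$.

For $A,B\ge0$ the function $\mu\mapsto(A+B\mu^{2/q})^{q/2}$ is non-decreasing and concave, since its derivative $B(A\mu^{-2/q}+B)^{q/2-1}$ is
nonnegative and non-increasing. Its power $(A+B\mu^{2/q})^{p/2}$ has the same two properties, because $p/q\le1$. Take $A=|\ns\f|^2$ and $B=\f^2$,
integrate, and pass to the infimum over $\f$. It follows that $F$ is non-decreasing and concave on $(0,\infty)$. In particular $F$ is locally Lipschitz, which gives $i)$.

By (\ref{eq:lower}) and (\ref{eq:upper}),
$$
\Lambda_0^p\min\{1,\rmH_b/\rmH_0\}^p\le S_{b,b}\le\Lambda_0^p,
$$
so $F(\mu)=\Lambda_0^p$ for $\mu\ge\rmH_0^q$. The test function $\f\equiv1$ shows that $F(\mu)\to0$ as $\mu\to0$.
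Hence $\{F=\Lambda_0^p\}=[\mu_*,\infty)$ for some $\mu_*\in(0,\rmH_0^q]$. This is $ii)$, with $\rmH_{b_*}^q=\mu_*$.

Finally, if $0<\mu_1<\mu_2<\mu_*$, then by concavity $F(\mu_2)$ is at least a proper convex combination of $F(\mu_1)$ and $F(\mu_*)>F(\mu_1)$.
So $F(\mu_2)>F(\mu_1)$, which is $iii)$.
\QED

\subsection{Proof of Theorem \ref{T:4}}

The constant $S_{b,\gamma}$ is positive by Theorem \ref{T:1}, so Proposition \ref{P:key} applies.
\QED

\section{An estimate on $b_*$}
\label{S:b}

Musina and Nazarov proved that $b_*>0$ when $d>k+1$ or $p>\frac32$ \cite[Theorem 5.1]{MN}.
A different choice of $\kappa$ in Lemma \ref{L:parts} removes this restriction and gives an explicit bound.

\begin{Theorem}
\label{T:b}
Let $k+a>p$ and $\ell=\min\{p,2\}$. Then
$$
b_*\ge p\rmH_0-p\Lambda_0\Big(1+\ell\,\frac{\rmH_0-\Lambda_0}{\Lambda_0}\Big)^{\frac1\ell}>0 .
$$
\end{Theorem}

\proof
The strict inequality is Bernoulli's, since $\ell>1$ and $\rmH_0>\Lambda_0$.

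For $m=a-p$ we have $k+m=p\Lambda_0$ and $d+m=p\rmH_0$. Multiply (\ref{eq:kappa}) by $p\Lambda_0^{p-1}$ and use Young's inequality in the form
$$
p\Lambda_0^{p-1}t^{m+1}\rho\,|\f|^{p-1}|\G\f|\le t^a|\G\f|^p+(p-1)\Lambda_0^p\,t^m\rho^{p'}|\f|^p .
$$
The result is
\begin{equation}
\label{eq:young}
E(\f)-\Lambda_0^pD_m(\f)\ge p\Lambda_0^{p-1}\isd t^m|\f|^p\Big[(\kappa\rmH-\rmH_0)t^2-\Lambda_0\frac{\rho^{p'}-1}{p'}\Big]d\sigma .
\end{equation}
Let $\ell'=\ell/(\ell-1)=\max\{p',2\}$. The function $\tau\mapsto(\rho^\tau-1)/\tau$ is non-decreasing, and $\rho^2$ is a convex combination of $1$ and $\kappa^2$. Hence
$$
\frac{\rho^{p'}-1}{p'}\le\frac{\rho^{\ell'}-1}{\ell'}\le t^2\,\frac{\kappa^{\ell'}-1}{\ell'} .
$$
With $\kappa=(\rmH/\Lambda_0)^{\ell-1}$, the bracket in (\ref{eq:young}) is therefore at least
$$
t^2\,\frac{\Lambda_0}{\ell}\Big[\Big(\frac{\rmH}{\Lambda_0}\Big)^{\ell}-1-\ell\,\frac{\rmH_0-\Lambda_0}{\Lambda_0}\Big].
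$$
Since $\rmH=\rmH_0-b/p$, this is nonnegative whenever $b$ does not exceed the number in the statement.
For such $b$ we get $S_{b,b}\ge\Lambda_0^p$, that is, $b\le b_*$.
\QED

\begin{Remark}
For $p=2$ the bound equals $2\rmH_0-2\sqrt{\rmH_0^2-(\rmH_0-\Lambda_0)^2}$, which is the exact value of $b_*$ by
\cite[Theorem 5.4]{MN}; see also \cite{HY} for $k=d-1$. We do not claim that it is sharp for $p\ne2$.
\end{Remark}

\end{document}
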